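\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bh}{\hat B}
\newcommand{\cB}{\mathcal{B}}

\title{Stacked Quantum Homotopy Perturbation Method to Solve Nonlinear Differential Equations with Optimal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The number of qubits limits the size of the nonlinear problems that a quantum computer can solve. For a quadratic system of dimension $2^n$ and error $\epsilon$, coherent Carleman and homotopy algorithms store a number of $n$-qubit registers proportional to $\log(1/\epsilon)$. The variational quantum homotopy perturbation method avoids this growth, but it processes the full grid classically. In this paper, the optimal memory is determined in the query model. First, a stacked homotopy method is proposed which solves weakly nonlinear systems coherently with $\log_2\log_2(1/\epsilon)+O(1)$ registers and $O(\log(1/\epsilon))$ queries. Second, systems of any nonlinearity strength $\Lambda$ are solved with $\log_2\log_2(1/\epsilon)+O(\Lambda)$ registers. Third, both counts are proved optimal up to a constant factor among all algorithms whose query count is subpolynomial in the dimension, including those with intermediate measurements. For unitary circuits, the first count is optimal up to an additive constant. The results are applied to the vorticity transport and reduced magnetohydrodynamics equations.

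\vspace{3pt}
\noindent\textbf{Keywords:} quantum scientific computing, nonlinear differential equations, homotopy perturbation method, quantum space complexity

\section{Introduction}

Models of fluids and plasmas lead to large systems of nonlinear ordinary differential equations after spatial discretization. A quantum computer can hold $N=2^n$ unknowns in one register of $n$ qubits. However, a product of two fields consumes two registers, and each additional order of a perturbation series involves another product. The memory therefore tends to grow with the required accuracy.

Recently, Kim, Choi, and Wang \cite{kim} proposed the variational quantum homotopy perturbation method (VQHPM). Its main feature is that linearization does not enlarge the Hilbert space. Its homotopy order is $m=O(\log(1/\epsilon))$ under an assumed contractive ratio $q<1$. The fixed dimension is obtained by reading the states out and computing the nonlinear terms classically, which costs at least $N$ operations. The coherent algorithms reviewed below avoid this cost, but they hold $m+1$ registers. This raises the question of how much memory an efficient solver needs.

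In this paper, the question is answered for quadratic systems through three results. All logarithms are to base two unless indicated otherwise.
\begin{enumerate}
\item For every computable contractive ratio $q<1$, the homotopy series of order $m$ is evaluated coherently with $\lfloor\log(m+1)\rfloor+1$ registers and $O(m)$ queries (Theorem \ref{thm:weak}). This is an exponential reduction of the register count.
\item For bounded solutions with any nonlinearity strength $\Lambda$, where the series may diverge, $\log\log(1/\epsilon)+O(\Lambda)$ registers suffice (Theorem \ref{thm:strong}).
\item Both counts are optimal up to a constant factor, and the first is optimal up to $O(1)$ registers for unitary circuits (Theorem \ref{thm:lower}). In particular, no efficient general solver can keep the number of registers independent of the accuracy.
\end{enumerate}

Section \ref{sec:existing} reviews related work. The stacked method is developed in Section \ref{sec:method} and extended to strong nonlinearity in Section \ref{sec:strong}. The lower bound is proved in Section \ref{sec:lower}. Two examples are given in Section \ref{sec:examples}, and limitations are discussed in Section \ref{sec:conclusions}.

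\section{Existing Work on Quantum Nonlinear Solvers and Their Memory}\label{sec:existing}

One group of algorithms advances the solution recursively from copies of the previous state, following Leyton and Osborne \cite{leyton}. With register reuse, their memory grows linearly with the number of time steps, as reviewed in \cite{lacatus}.

A second group is based on Carleman linearization. Liu et al.\ \cite{liu} treated weakly nonlinear dissipative systems. The cost and the range of validity were improved by Krovi \cite{krovi}, Jennings et al.\ \cite{jennings}, and Li and An \cite{lian}. Pandita et al.\ \cite{pandita} and Ye et al.\ \cite{ye} compiled the resulting series for viscous flows. In these constructions, a truncation at degree $m+1$ is represented on $m+1$ registers.

A third group uses homotopy methods. Xue et al.\ \cite{xue} embedded the deformation equations into one linear system on tensor products. Later variants \cite{choi,yuan,kim} reduce the dimension with classically computed source terms or base flows, a dependence that is discussed in \cite{pandita}.

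Several ideas used here come from other settings. Evaluating the larger subexpression first is the register allocation rule of Ershov and of Sethi and Ullman \cite{sethi}. Its connection with Newton's method is described by Esparza et al.\ \cite{esparza}. Workspace is reused through the compression gadget of Low and Wiebe \cite{lowwiebe}. The closest quantum precedent for the upper bounds is due to Rossi and Sarkar \cite{rossi}, who apply element-wise polynomials to a matrix with workspace logarithmic in the degree.

The known lower bounds for nonlinear dynamics \cite{liu,lewis,brustle,ameri} count copies or queries rather than memory. Zhandry \cite{zhandry} used hidden random states to prove a space lower bound for unitary circuits on a different problem. That device is adopted here. It is combined with phase covariance, which was used in \cite{pandita} to bound success probabilities, and with iterated Poincar\'e inequalities \cite{bobkov}. To the author's knowledge, neither the doubly logarithmic register count nor a matching memory lower bound has been established for nonlinear differential equations.

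\section{Proposed Stacked Quantum Homotopy Perturbation Method}\label{sec:method}

\subsection{Problem and Access Model}

The discretized equation is
\begin{equation}\label{eq:ode}
\frac{du}{dt}=Lu+B(u,u),\qquad u(0)=u_0\in\mathbb{C}^N,\qquad N=2^n,\qquad 0\le t\le T,
\end{equation}
where $B$ is bilinear. It is assumed that $\|e^{tL}\|\le e^{-\lambda t}$ for some $\lambda\ge0$, that $\|L+\lambda I\|\le\alpha$, and that $\Bh=B/\beta$ is a contraction from $\mathbb{C}^N\otimes\mathbb{C}^N$ to $\mathbb{C}^N$. For a scale $M>0$, define
\[
\tau(t)=\int_0^te^{-\lambda t'}dt',\qquad \sigma=\frac{\tau(t)}{\tau(T)},\qquad w(\sigma)=\frac{e^{\lambda t}u(t)}{M},\qquad \Lambda=\beta M\tau(T).
\]
The propagators $E(\sigma,\sigma')=e^{(t(\sigma)-t(\sigma'))(L+\lambda I)}$ are contractions for $\sigma\ge\sigma'$, and
\begin{equation}\label{eq:duhamel}
w(\sigma)=E(\sigma,0)w(0)+\Lambda\int_0^\sigma E(\sigma,\sigma')\Bh(w(\sigma'),w(\sigma'))\,d\sigma'.
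\end{equation}
Two classes of problems are considered.
\begin{itemize}
\item In the \emph{weak class}, $M=\|u_0\|$ and $q:=\Lambda<1$. Eq.\ (\ref{eq:duhamel}) then gives $\|w\|\le1/(1-q)$. This class includes the usual Carleman condition $\beta\|u_0\|/\lambda<1$.
\item In the \emph{strong class}, $\Lambda\ge1$ is arbitrary and $\|w\|\le1$ is promised. The promise holds with $M=\|u_0\|$ when the nonlinearity conserves the norm.
\end{itemize}

An \emph{encoding} of a linear map $X$ with normalization $Z$ is a circuit $U$ such that $X=Z(I\otimes\langle0|)U(I\otimes|0\rangle)$. Its \emph{width} is its total number of qubits. Three oracles are available, together with their inverses and controlled versions. The oracle $U_0$ prepares $u_0/\|u_0\|$. The oracle $U_B$ encodes $\Bh$. On a chosen grid of $J$ steps, $U_E$ encodes $E_{i,i'}=E(i/J,i'/J)$, controlled on $i\ge i'$. Both encodings have normalization one and use at most $a$ ancillas. Thus $U_E$ is a black box for the homogeneous linear equation, which is the role played by variational simulation in \cite{kim}.

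A \emph{solver} reports success with probability at least $1/2$. On success, it outputs a state within trace distance $\epsilon\le10^{-3}$ of $u(T)/\|u(T)\|$. It makes $Q$ queries, separated by arbitrary channels. Its memory $S$ counts all qubits and classical bits kept between queries. It is \emph{unitary} if it measures and discards only at the end.

The scalar parameters, the norm $\|u_0\|$, and a bound $g\ge\max(1,1/\|w(1)\|)$ are known. Set
\[
\eta=\frac{\epsilon}{2g},\qquad \ell=\log\frac{2+\alpha T}{\eta}.
\]
An encoding with normalization $Z$ of any vector within $\eta$ of $w(1)$ yields a unitary solver. Indeed, that vector has norm at least $1/(2g)$, and its direction is within $\epsilon$ of the target. Fixed-point amplitude amplification \cite{yoder} then needs $O(gZ)$ calls and $O(1)$ more qubits.

\subsection{Linearization of the Nonlinear Equation}

Eq.\ (\ref{eq:duhamel}) is discretized with $x_0=w(0)$ and
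\begin{equation}\label{eq:discrete}
x_i=E_{i,0}x_0+\frac{\Lambda}{J}\sum_{i'<i}E_{i,i'}\Bh(x_{i'},x_{i'}),\qquad 1\le i\le J.
\end{equation}

\begin{lemma}\label{lem:grid}
Let $\|w\|\le R$ and $\delta_J=e^{(2R+1)\Lambda}\Lambda R^2(3\alpha T+2\Lambda R)/J\le1$. Then $\|x_i-w(i/J)\|\le\delta_J$ for all $i$.
\end{lemma}
\begin{proof}
Eq.\ (\ref{eq:discrete}) is equivalent to $x_{i+1}=E_{i+1,i}(x_i+(\Lambda/J)\Bh(x_i,x_i))$. Let $\Delta t_i$ be the physical length of this step. Within the step, the propagator in Eq.\ (\ref{eq:duhamel}) varies by at most $\alpha\Delta t_i$, and $w$ varies by at most $\alpha\Delta t_iR+\Lambda R^2/J$. The defect of $w$ is therefore at most $(\Lambda R^2/J)(3\alpha\Delta t_i+2\Lambda R/J)$. These defects sum to $\Lambda R^2(3\alpha T+2\Lambda R)/J$. While the error is at most one, each step amplifies it by at most $1+(2R+1)\Lambda/J$. The claim follows by induction.
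\end{proof}

Below, $J$ is a power of two with $\delta_J\le\eta/2$. This requires $\log J=O_q(\ell)$ in the weak class and $\log J=O(\Lambda+\ell)$ in the strong class.

In the weak class, the sum in Eq.\ (\ref{eq:discrete}) is multiplied by an embedding parameter $p$. The solution is a polynomial $\sum_jp^jv_i^{(j)}$, whose coefficients satisfy the deformation equations
\begin{equation}\label{eq:deformation}
v_i^{(0)}=E_{i,0}x_0,\qquad
v_i^{(j)}=\frac qJ\sum_{i'<i}E_{i,i'}\sum_{k=0}^{j-1}\Bh\big(v_{i'}^{(k)},v_{i'}^{(j-1-k)}\big).
\end{equation}
Since $\sum_{i'<i}j\,(i')^{j-1}\le i^j$, induction gives $\|v_i^{(j)}\|\le(qi/J)^j$. Hence
\begin{equation}\label{eq:tail}
\Big\|x_J-\sum_{j=0}^mv_J^{(j)}\Big\|\le\frac{q^{m+1}}{1-q}.
\end{equation}
This is the discrete form of a known estimate \cite{forets,ye}. It replaces the assumed ratio in \cite{kim} by one that is computed from the input.

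\subsection{Decomposition of the Deformation Equations into Trees}

Consider ordered binary trees in which every internal node has two children. Leaves have time $0$ and value $x_0$. Each internal node has a time in $\{0,\dots,J-1\}$, strictly larger than the times of its internal children. If a node has time $i$, and its children have times $i',i''$ and values $y',y''$, its value is $\Bh(E_{i,i'}y',E_{i,i''}y'')$. Unrolling Eq.\ (\ref{eq:deformation}) gives
\begin{equation}\label{eq:trees}
v_J^{(j)}=(q/J)^j\sum E_{J,\,\mathrm{time(root)}}\,\mathrm{value(root)},
\end{equation}
where the sum is over all timed trees with $j$ internal nodes.

Storing all the times would take $m\log J$ qubits. Instead, each time is split as $i=cJ/K+f$, with a coarse part $0\le c<K$ and a fine part $0\le f<J/K$. Here $K$ is the least power of two with $K\ge m^2$, and $J\ge K$ is assumed. Only the coarse parts are stored throughout. A \emph{schedule} is a tree with coarse times that do not decrease toward the root.

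Schedules are indexed by strings $(r_1,\dots,r_j)$ with $1\le r_l\le K+l-1$, as follows.
\begin{enumerate}
\item Start with a row of $K-1$ bars. For $l=1,\dots,j$, insert the symbol $l$ in gap $r_l$. Every arrangement of the symbols and bars arises once.
\item Take the rightmost symbol as the root. Build its left and right subtrees recursively from the smaller and larger symbols. The coarse time of a symbol is the number of bars to its left.
\item Call the string \emph{valid} if symbols with equal coarse times appear in the postorder of this tree.
\end{enumerate}
Every schedule comes from exactly one valid string. That string is found by numbering the internal nodes in symmetric (in-)order and then sorting them by coarse time and postorder. The total weight of all strings is
\begin{equation}\label{eq:Z}
Z=\sum_{j=0}^m\Big(\frac qK\Big)^j\prod_{l=1}^j(K+l-1)\le\frac{e^{m^2/(2K)}}{1-q}\le\frac2{1-q}.
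\end{equation}

\subsection{Homotopy Order and Register Selection Criterion}

\begin{theorem}\label{thm:weak}
Let $m$ be the least positive integer with $q^{m+1}/(1-q)\le\eta/2$, and let
\[
s=\lfloor\log(m+1)\rfloor+1=\log\log(1/\eta)+O_q(1).
\]
The weak class has a unitary solver with
\[
S=sn+a+O_q(s\ell),\qquad Q=O_q(g\log(1/\eta)).
\]
For fixed $q$, it uses $g\cdot\mathrm{poly}(n,a,\ell)$ further one- and two-qubit gates.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:grid} and Eq.\ (\ref{eq:tail}), it suffices to encode $\sum_{j\le m}v_J^{(j)}$ with normalization $Z$.

The circuit has a stack of $s$ cells, each consisting of an $n$-qubit register and a clock. It also has a spare clock, the shared oracle ancillas, a program register, and a counter. To \emph{reject} means to increment the counter. There are $O(m)$ possible rejections, so a counter of $O(\log m)$ bits never overflows. Projecting the counter onto zero at the end therefore imposes all the intermediate conditions.

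The program register is prepared in a superposition of all strings of length $j\le m$, with amplitudes $\sqrt{(q/K)^j/Z}$. Invalid strings are rejected. For a valid string, the tree is evaluated recursively, with the subtree having more leaves evaluated first and ties broken to the left. The instructions are the following.
\begin{itemize}
\item At a leaf, $U_0$ is applied to the first free cell.
\item At an internal node, Hadamard gates create its fine time on the spare clock. The branch is rejected unless the node's time exceeds the times of its internal children. The two top registers are propagated to that time with $U_E$, and $U_B$ is applied to them in their left-to-right order. Hadamard gates are applied to the clocks of the internal children, and nonzero clocks are rejected. The result and its clock are moved to the lower cell.
\item At the end, the root is propagated to time $J$. If it is internal, its clock is removed in the same way.
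\end{itemize}
After each call of $U_E$ or $U_B$, the branch is rejected unless all the non-output qubits of that call are zero. On accepted branches, every released cell is therefore clean. Finally, the preparation of the program register is inverted.

Each fine time receives the amplitude $\sqrt{K/J}$ twice. Each string receives the weight $(q/K)^j/Z$. A timed tree thus has coefficient $(q/J)^j/Z$ in the zero block, in agreement with Eq.\ (\ref{eq:trees}).

A tree with $k$ leaves needs at most $\lfloor\log k\rfloor+1$ cells. This follows by induction, because the subtree evaluated second has at most $k/2$ leaves and is evaluated above one occupied cell. Since $k\le m+1$, the $s$ cells suffice. The clocks and the program take $O(s\log J+m\log m)=O_q(s\ell)$ qubits.

All programs are padded to $2m+2$ instructions and run in superposition. Each instruction uses $O(1)$ controlled queries, with controlled swaps selecting the cells. Hence the encoding uses $O(m)$ queries.

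For the gate count, validity and each instruction can be computed from the string with $O(\log m)$ workspace. Positions in the row are tracked by counters. The subtree of symbol $l$ is the maximal interval of symbols around $l$ whose other members lie to its left in the row. The tree can then be traversed through parent and child relations. Such a computation can be made reversible in $O(\log m)$ space and $\mathrm{poly}(m)$ time \cite{lmt}, and it is undone after each instruction. For each $j$, the program state is a product of uniform superpositions, so it is also prepared efficiently.
\end{proof}

Theorem \ref{thm:weak} keeps the logarithmic homotopy order of \cite{kim} and requires no tomography. Squaring the target error costs about one additional register, whereas it doubles the register count of a Carleman embedding.

\section{Extension to Strong Nonlinearity}\label{sec:strong}

For $\Lambda\ge1$, the power series in $p$ may diverge. It is replaced by a homotopy that switches the nonlinearity on along an advancing time front, followed by Newton corrections. Each iteration costs one register.

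\subsection{Encoding of the Solution History}

The following rules are used for encodings of widths $\mathsf w$ and $\mathsf w'$. A sum has width $\max(\mathsf w,\mathsf w')+1$, and the normalizations add. A product has the same width, because one flag records whether the first factor left its workspace clean, and the normalizations multiply. Tensoring with the identity on $b$ qubits adds $b$ to the width.

Two results on singular value transformation \cite[Theorems 30 and 41]{gslw} are also used. Let $X$ be encoded with normalization $Z$. Each result adds $O(1)$ qubits.
\begin{itemize}
\item If $\|X\|\le Z'/2$, a map within $\delta$ of $X$ is encoded with normalization $Z'$ by $O((1+Z/Z')\log(2+Z/\delta))$ calls.
\item If $\|X^{-1}\|\le\kappa$, a map within $\delta$ of $X^{-1}$ is encoded with normalization $O(\kappa)$ by $O(Z\kappa\log(2+Z\kappa/\delta))$ calls.
\end{itemize}

After doubling $M$, which changes $\Lambda$ and $g$ by a factor of two, Lemma \ref{lem:grid} gives $\|x_i\|\le1$. A history is a vector $Y=(y_*,y_0,\dots,y_{J-1})$, padded to $b=n+\log J+1$ qubits. Define
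\[
A_iY=E_{i,0}y_*+J^{-1/2}\sum_{i'<i}E_{i,i'}y_{i'},\qquad
\cB(Y,Y')_i=\Lambda J^{-1/2}\Bh(A_iY,A_iY'),
\]
with all other components of $\cB$ equal to zero. Then $\|A_i\|\le\sqrt2$ and $\|\cB(Y,Y')\|\le2\Lambda\|Y\|\|Y'\|$. Hadamard gates, a comparison, and $U_E$ encode $A_i$ with normalization $2$, controlled on $i$. With a uniform superposition over $i$ and $U_B$, they encode $\cB$ with normalization $4\Lambda$ and width $2n+a+O(\log J)$.

With $Y_{\rm in}=(x_0,0,\dots,0)$, Eq.\ (\ref{eq:discrete}) becomes
\begin{equation}\label{eq:fixed}
Y^\star=Y_{\rm in}+\cB(Y^\star,Y^\star),\qquad A_iY^\star=x_i,\qquad\|Y^\star\|\le2\Lambda.
\end{equation}

\subsection{Register Selection for Arbitrary Nonlinearity}

\begin{theorem}\label{thm:strong}
Let $k_2=\lceil\log\log(1/\eta)\rceil$. The strong class has a unitary solver with
\[
S=(k_2+O(\Lambda))\,n+a+O\big((\Lambda+k_2)(\Lambda+\ell)\big),\qquad
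Q=g\,(\Lambda+\log(1/\eta))^{O(\Lambda+k_2)}.
\]
\end{theorem}

\begin{proof}
Each update below is allowed an error of norm at most $\delta$. The iterate is defined as the vector that the circuit actually encodes.

\emph{Advancing front.} Let $\gamma=12\Lambda$, and let $\Pi_k$ keep the components with $i/J<k/\gamma$. Starting from $Y^0=0$, apply
\[
Y^{k+1}\approx Y_{\rm in}+\Pi_k\cB(Y^k,Y^k),\qquad 0\le k<k_1,
\]
with $\delta\le e^{-k_1}/13$. The claim is that
\begin{equation}\label{eq:front}
\|A_iY^k-x_i\|\le e^{\gamma i/J-k}\qquad(0\le i\le J).
\end{equation}
It holds for $k=0$. Assume it for $k$. At a kept index, the right side is at most one. Hence $\|A_iY^k\|\le2$, and the quadratic term differs from $\Bh(x_i,x_i)$ by at most $3e^{\gamma i/J-k}$. At a dropped index, the omitted term has norm at most $1\le e^{\gamma i/J-k}$. Therefore
\[
\|A_iY^{k+1}-x_i\|\le\frac{3\Lambda}J\sum_{i'<i}e^{\gamma i'/J-k}+\sqrt2\,\delta
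\le\frac14e^{\gamma i/J-k}+\sqrt2\,\delta\le e^{\gamma i/J-k-1}.
\]
This proves Eq.\ (\ref{eq:front}). Every exact update has norm at most $1+4\Lambda\le6\Lambda$. For $k\ge\gamma$ nothing is dropped, and $\|Y^{k+1}-Y^\star\|\le4\Lambda e^{\gamma-k}$. With $\Gamma=14\Lambda^2e^{4\Lambda}$, some $k_1=O(\Lambda)$ thus gives an error of at most $1/(4\Gamma)$.

\emph{Newton corrections.} Suppose that $\|Y-Y^\star\|\le1/2$, so that $\|A_iY\|\le2$. Let $H_Y=I-\cB(Y,\cdot)-\cB(\cdot,Y)$. If $H_YX=X'$, then
\[
\|A_iX\|\le\sqrt2\|X'\|+\frac{4\Lambda}J\sum_{i'<i}\|A_{i'}X\|.
\]
It follows that $\|A_iX\|\le\sqrt2e^{4\Lambda}\|X'\|$ and $\|X\|\le7\Lambda e^{4\Lambda}\|X'\|$. Hence $H_Y$ is invertible. By Eq.\ (\ref{eq:fixed}), the update $Y^+=H_Y^{-1}(Y_{\rm in}-\cB(Y,Y))$ satisfies
\[
Y^\star-Y^+=H_Y^{-1}\cB(Y^\star-Y,Y^\star-Y),\qquad\|Y^+-Y^\star\|\le\Gamma\|Y-Y^\star\|^2.
\]
Let $\vartheta_k$ be $2\Gamma$ times the error after $k$ inexact corrections. Then $\vartheta_0\le1/2$ and $\vartheta_{k+1}\le\vartheta_k^2/2+2\Gamma\delta$. If $\delta\le1/(8\Gamma)$, induction gives $\vartheta_k\le\max(2^{-2^k},4\Gamma\delta)$. In particular, all exact updates again have norm at most $6\Lambda$. If also $\delta\le\eta/6$, the error after $k_2$ corrections is at most $\eta/3$. Then $A_JY$ is within $\eta$ of $w(1)$. All the conditions on $\delta$ hold with $\log(1/\delta)=O(\Lambda+\log(1/\eta))$.

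\emph{Resources.} Suppose that $Y$ is encoded with normalization $12\Lambda$ and width $\mathsf w\ge2n+a+O(\log J)$. Then $\cB(Y,\cdot)=\cB(Y\otimes I)$, $\cB(\cdot,Y)$, and $\cB(Y,Y)$ have width at most $\mathsf w+b+O(1)$. Forming either update and amplifying it back to normalization $12\Lambda$ adds $O(1)$ qubits. Each of the $k_1+k_2$ iterations thus adds $b+O(1)$ qubits.

A front update calls the previous encoding $\mathrm{poly}(\Lambda)\log(1/\delta)$ times. A Newton update calls it $e^{O(\Lambda)}\log^2(1/\delta)$ times. Multiplying these factors, and using $e^{\Lambda k_2}=(\log(1/\eta))^{O(\Lambda)}$, gives the bound on $Q$.
\end{proof}

The query count in Theorem \ref{thm:strong} is independent of $N$. For fixed $\Lambda$ and $g$, it grows more slowly than every power of $1/\epsilon$.

\section{Lower Bound on the Memory}\label{sec:lower}

The proof hides a cascade in random directions. A solver must produce a state that oscillates at a high frequency when the phases of these directions are rotated. One query changes the frequency only slightly, and certain intermediate frequencies cannot be held in a small memory.

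\subsection{Hidden Cascade}

Fix $h\ge4$. Inside $\mathbb{C}^N$, choose mutually orthogonal objects: the blank state $|0\rangle$, unit vectors $\chi_0,\dots,\chi_h$, and $h+1$ subspaces of dimension $d=\lfloor(N-1)/(h+1)\rfloor-1$. Let $\psi_0,\dots,\psi_h$ be independent uniformly random unit vectors, one in each subspace. Set $L=-I$, $u_0=\psi_0$, $\beta=4\zeta$ for some $\zeta>0$, and
\[
\Bh=\sum_{k=1}^h(1-2^{-k})\,\psi_k(\psi_{k-1}\otimes\psi_{k-1})^\dagger.
\]
Substitution into Eq.\ (\ref{eq:ode}) verifies that
\begin{equation}\label{eq:cascade}
u(t)=\sum_{k=0}^hc_k(t)\psi_k,\qquad c_k(t)=2^ke^{-t}\big(\zeta(1-e^{-t})\big)^{2^k-1}.
\end{equation}

The oracle $U_E$ does not depend on $\psi$. Let $U_0=I-(|0\rangle-\psi_0)(|0\rangle-\psi_0)^\dagger$. The oracle $U_B$ acts on two registers and one ancilla. For each $k$, it rotates $\psi_{k-1}\otimes\psi_{k-1}\otimes|0\rangle$ toward $\psi_k\otimes|0\rangle\otimes|1\rangle$ by the angle $\arcsin(1-2^{-k})$. It fixes the orthogonal complement of these planes, and then flips the ancilla. Its zero block is $\Bh$. Two properties are needed.

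First, define $\psi_k^\theta=e^{\mathrm{i}2^k\theta}\psi_k$. The two vectors in each plane acquire the same phase, so $U_B$ is independent of $\theta$. The oracle $U_0$ contains only the frequencies $-1,0,1$ in $\theta$.

Second, the reflections
\[
V_k=I-(\chi_k-\psi_k)(\chi_k-\psi_k)^\dagger
\]
exchange $\chi_k$ and $\psi_k$. Every query, including a controlled or inverse one, is a fixed unitary conjugated by these reflections. It therefore contains at most $4(h+1)$ factors $V_k$.

For a function $X(\psi)$, write $X(\psi^\theta)=\sum_WX_W(\psi)e^{\mathrm{i}W\theta}$. The depth $h$ is chosen as
\begin{equation}\label{eq:h}
h=\Big\lfloor\log\frac{\log(1/\epsilon)}{\log(4/q)}\Big\rfloor\ \ \text{(weak class)},\qquad
h=\Big\lfloor\frac{\Lambda}{8\ln2}\Big\rfloor+\Big\lfloor\log\log_4\frac1{44\epsilon}\Big\rfloor\ \ \text{(strong class, $\Lambda\ge6$)}.
\end{equation}

\begin{lemma}\label{lem:coherence}
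Each class contains such a cascade with $g=11$ and the following property. There is a frequency $F\ge2^{h-1}$ such that the memory state $\rho_Q$ of any solver after its last query satisfies $\|\rho_{Q,F}(\psi)\|_1\ge\epsilon$ for every $\psi$.
\end{lemma}

\begin{proof}
An index $h'<h$ is first found with
\begin{equation}\label{eq:coherence}
c_h(T)c_{h'}(T)/\|u(T)\|^2\ge4\epsilon.
\end{equation}
For the weak class, take $\lambda=T=1$ and $\zeta=q/(4(1-e^{-1}))$. The amplitudes of $w(1)$ are $2^k(q/4)^{2^k-1}$, so $1\le\|w(1)\|^2\le2$. Since $(q/4)^{2^h}\ge\epsilon$, Eq.\ (\ref{eq:coherence}) holds with $h'=0$.

For the strong class, take $\lambda=0$, $\zeta=1$, $h'=\lfloor\Lambda/(8\ln2)\rfloor\ge1$, and $T=h'\ln2$. Then $M=\Lambda/(4T)$ lies in $[2,4)$. Grouping a geometric series into dyadic blocks gives $\sum_k2^kz^{2^k-1}\le2/(1-z)$ for $0\le z<1$. Hence $\|u(t)\|\le2\le M$. Moreover, $c_{h'}(T)=(1-2^{-h'})^{2^{h'}-1}\ge1/e$, so $g=11$ is admissible. With $j=h-h'\ge1$, the inequality $(1-2^{-h'})^{2^{h'}}\ge1/4$ gives $c_h(T)\ge4^{-2^j}\ge44\epsilon$. This proves Eq.\ (\ref{eq:coherence}).

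Let $\varrho(\psi)$ be the output state multiplied by the success probability. Then $\mathrm{Re}\langle\psi_h|\varrho(\psi)|\psi_{h'}\rangle\ge\frac12(4\epsilon-2\epsilon)=\epsilon$. Replacing $\psi$ by $\psi^\theta$ and averaging over $\theta$ gives $\|\varrho_F\|_1\ge\epsilon$ for $F=2^h-2^{h'}$. The map from $\rho_Q$ to $\varrho$ is independent of $\psi$ and does not increase the trace norm.
\end{proof}

\subsection{Suppression of Intermediate Frequencies}

\begin{lemma}\label{lem:suppress}
Let $X(\psi)\in\mathbb{C}^D$ be obtained from a fixed unit vector by applying fixed contractions and at most $P\ge1$ factors $V_k\otimes I$. Let $G=8P^2$ and $r\ge1$. In the following statements, the empty sum is included and exponents are nonnegative.
\begin{enumerate}
\item[(i)] If $D=1$ and $W$ is not a sum of fewer than $r$ terms $\pm2^k$, then $\E|X_W|^2\le(G/\sqrt d)^r$.
\item[(ii)] If $W$ is not a sum of fewer than $r$ terms $2^k$, then $\E\|X_W\|^2\le G^r(2/d+D/d^r)$.
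\end{enumerate}
\end{lemma}

\begin{proof}
Regard $X$ as a polynomial in the coordinates of $\psi$ and their conjugates. Let $\partial$ and $\bar\partial$ be the corresponding gradients. The squared norm of an iterated gradient is the sum over all its ordered coordinate indices.

Consider any fixed ordering of $r_1$ gradients $\partial$ and $r_2$ gradients $\bar\partial$, and let $j=r_1+r_2$. On the product of unit spheres,
\begin{equation}\label{eq:derivative}
\|\partial^{r_1}\bar\partial^{r_2}X\|^2\le(2P^2)^j\min(d^{r_1},Dd^{r_2}).
\end{equation}
To see this, distribute the derivatives among the reflections in at most $P^j$ ways. The only nonzero derivatives of $V_k$ are
\[
\partial_xV_k=|x\rangle(\chi_k-\psi_k)^\dagger,\qquad
\bar\partial_yV_k=(\chi_k-\psi_k)\langle y|,\qquad
\partial_x\bar\partial_yV_k=-|x\rangle\langle y|,
\]
where $x$ and $y$ range over a basis of the $k$th subspace. Each resulting term is a product of contractions, at most $j$ maps of norm $\sqrt2$, $r_1$ maps $|x\rangle\otimes I$, and $r_2$ maps $\langle y|\otimes I$.

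For every vector $\varphi$, $\sum_y\|(\langle y|\otimes I)\varphi\|^2\le\|\varphi\|^2$. With the $x$ indices fixed, the squared norms of a term therefore sum over the $y$ indices to at most $2^j$. This gives the bound $2^jd^{r_1}$. Applying the same argument to the adjoint, starting from each of the $D$ output basis vectors, gives $2^jDd^{r_2}$. The triangle inequality over the $P^j$ terms proves Eq.\ (\ref{eq:derivative}).

The sphere in $\mathbb{C}^d$ has spectral gap $2d-1$. The Poincar\'e inequality on a product of these spheres gives
\begin{equation}\label{eq:poincare}
\E\|\Xi\|^2\le\frac2d\,\E\big(\|\partial\Xi\|^2+\|\bar\partial\Xi\|^2\big)
\end{equation}
for every vector-valued polynomial $\Xi$ of mean zero.

Differentiating in a coordinate of $\psi_k$ lowers the frequency by $2^k$, and differentiating in its conjugate raises the frequency by $2^k$. Thus each derivative of $X_W$ is one Fourier component of the same derivative of $X$. The distribution of $\psi$ is invariant under $\psi\mapsto\psi^\theta$. Consequently, this component has mean square at most that of the derivative of $X$, and it has mean zero unless its frequency is zero.

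In case (i), all derivatives of $X_W$ of order below $r$ have mean zero. Apply Eq.\ (\ref{eq:poincare}) $r$ times. There are $2^r$ orderings of the gradients, and $\min(d^{r_1},d^{r_2})\le d^{r/2}$ in each. The result is at most $(2/d)^r2^r(2P^2)^rd^{r/2}=(G/\sqrt d)^r$.

In case (ii), $\partial^jX_W$ has mean zero for $j<r$. Iterating only on these terms gives
\[
\E\|X_W\|^2\le\sum_{j=0}^{r-1}\Big(\frac2d\Big)^{j+1}\E\|\bar\partial\partial^jX\|^2+\Big(\frac2d\Big)^r\E\|\partial^rX\|^2
\le\sum_{j=0}^{r-1}\frac{G^{j+1}}d+\frac{G^rD}{d^r},
\]
and the claim follows.
\end{proof}

\subsection{Minimum Number of Qubits}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $h\ge4$ be given by Eq.\ (\ref{eq:h}), and consider a solver for the corresponding class with $g=11$, $Q$ queries, and memory $S$.
\begin{enumerate}
\item[(a)] Every such solver satisfies
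\[
S\ge\frac{h-3}8\big(n-C\log(hQ)\big)-\log\frac{6Q}\epsilon.
\]
\item[(b)] If the solver is unitary and $n\ge C(h\log(hQ)+\log(1/\epsilon))$, then $S\ge(h-3)n$.
\end{enumerate}
\end{theorem}

\begin{proof}
It may be assumed that $n>C\log(hQ)$, since otherwise there is nothing to prove. Then $d\ge2^n/(4h)$. Take $P=8(h+1)Q$, so that $\log G=O(\log(hQ))$.

(a) Let $r=\lfloor h/2\rfloor-1$ and $W^*=1+4+\dots+4^r$. Then $W^*<2^{h-1}\le F$.

Write integers in two's complement, with a zero digit appended on the right, and count the adjacent pairs of unequal digits. Adding $\pm2^k$ complements one contiguous block, so it changes this count by at most two. The count is $2(r+1)$ for $W^*$. Hence $W^*$ requires at least $r+1$ signed powers of two. Every member of $\mathcal W=\{W^*-1,W^*,W^*+1,W^*+2\}$ therefore requires at least $r$.

Let $\rho_t$ be the memory state after $t$ queries, and let $\mathsf P$ be a Pauli string on $S$ qubits. After the channels are purified, $\mathrm{Tr}(\mathsf P\rho_t)$ is a scalar of the form in Lemma \ref{lem:suppress}. Every operator $X$ on $S$ qubits satisfies $\|X\|_1^2\le2^S\|X\|_2^2=\sum_{\mathsf P}|\mathrm{Tr}(\mathsf PX)|^2$. Lemma \ref{lem:suppress}(i) thus gives
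\begin{equation}\label{eq:small}
\E\|\rho_{t,W}\|_1\le2^S(G/\sqrt d)^{r/2}\qquad(W\in\mathcal W).
\end{equation}

Now fix $\psi$. The channel $\Phi_t(\theta)$ from $\rho_t$ to $\rho_{t+1}$ contains only frequencies $j$ with $|j|\le2$. Both this channel and its Fourier coefficients $\Phi_{t,j}$ are trace-norm contractions. Define
\[
y_t(\theta)=\sum_{W>W^*}\rho_{t,W}e^{\mathrm{i}W\theta},\qquad y_0=0.
\]
The difference $y_{t+1}-\Phi_ty_t$ consists of the terms $\pm\Phi_{t,j}(\rho_{t,W})e^{\mathrm{i}(W+j)\theta}$ for which exactly one of $W$ and $W+j$ exceeds $W^*$. There are six such terms, and all have $W\in\mathcal W$. Summing over $t$, taking expectations, and using Lemma \ref{lem:coherence} and Eq.\ (\ref{eq:small}) gives
\[
\epsilon\le\E\|\rho_{Q,F}\|_1\le\E\sup_\theta\|y_Q(\theta)\|_1\le6Q\,2^S(G/\sqrt d)^{r/2}.
\]
Therefore $S\ge(r/4)\log(d/G^2)-\log(6Q/\epsilon)$. Since $r\ge(h-3)/2$, part (a) follows.

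(b) Let $\varphi_t\in\mathbb{C}^{2^S}$ be the state vector after $t$ queries. Take $r=h-1$ and $W^*=2^r-1<F$. Neither $-1$ nor $W^*$ is a sum of fewer than $r$ powers of two. Lemma \ref{lem:suppress}(ii) therefore applies to both frequencies.

Fix $\psi$, and use the $L^2$ norm for the uniform distribution of $\theta$. Let $y_t$ be the part of $\varphi_t$ with frequencies outside $[-1,W^*]$. Each step is unitary and changes frequencies by at most one. Hence
\[
\|y_{t+1}\|\le\|y_t\|+\|\varphi_{t,-1}\|+\|\varphi_{t,W^*}\|.
\]
Write $\varphi_Q=x+z$, where $x$ contains exactly the frequencies in $[0,W^*]$. Then $\|x\|\le1$ and $\|z\|\le\|y_Q\|+\|\varphi_{Q,-1}\|$. The operator $xx^\dagger$ has no component at frequency $F$, so $\|\rho_{Q,F}\|_1\le2\|z\|$. Taking expectations gives
\[
\epsilon\le4(Q+1)\,G^{r/2}\big(2/d+2^S/d^r\big)^{1/2}.
\]
For sufficiently large $C$, the hypothesis implies $d\ge64(Q+1)^2G^r/\epsilon^2$. It follows that $2^S/d^r\ge2/d$. Hence
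\[
S\ge(h-2)\log d\ge(h-2)(n-\log(4h))\ge(h-3)n.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:optimal}
Fix $g\ge11$, $a\ge1$, and a bound $\alpha T$ large enough to include the cascades. Fix $q\in(0,1)$ or $\Lambda\ge6$, and a sufficiently small $\epsilon$. Among solvers with $Q=N^{o(1)}$, the minimum memory for large $n$ is
\[
\begin{array}{ll}
(\log\log(1/\epsilon)+O_{q,g}(1))\,n&\text{for unitary solvers of the weak class},\\[2pt]
\Theta(n\log\log(1/\epsilon))&\text{for general solvers of the weak class},\\[2pt]
\Theta\big(n(\Lambda+\log\log(1/\epsilon))\big)&\text{for general solvers of the strong class}.
\end{array}
\]
\end{corollary}
\begin{proof}
Theorems \ref{thm:weak} and \ref{thm:strong} give the upper bounds with query counts independent of $N$. Theorem \ref{thm:lower} gives the lower bounds, since $\log Q=o(n)$.
\end{proof}

The limit of large $n$ is only a simplification. In the weak class, Theorems \ref{thm:weak} and \ref{thm:lower}(a) already agree up to a constant factor when $n$ exceeds a sufficiently large multiple of $a+\ell+\log Q$. This includes grids whose size is a sufficiently high power of $1/\epsilon$, provided that $a$ and $\log(2+\alpha T)$ are small multiples of $n$.

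\section{Application Examples}\label{sec:examples}

The two models of \cite{kim} are considered on the $2\pi$-periodic square, with real mean-zero fields and Fourier modes $0<|k|\le k_{\max}$. Here $n=2\log k_{\max}+O(1)$. The linear parts are diagonal, so $U_E$ is a controlled rotation. All numbers below follow from the formulas, and no simulation was performed.

\subsection{Example \#1: Vorticity Transport Equation}

With viscosity $\nu$, the Galerkin equation has
\[
(L\omega)_k=-\nu|k|^2\omega_k,\qquad
B(\omega,\omega')_k=-\sum_{l+l'=k}\frac{l\times l'}{|l|^2}\,\omega_l\omega'_{l'}.
\]
To encode $B$, an ancilla is rotated to the amplitude $-(l\times l')/(|l|k_{\max})$. Then $l$ is added to $l'$, and modes outside the cutoff are flagged. Finally, the register of $l$ is projected onto the unit vector with entries proportional to $1/|l|$. This gives
\[
\beta=k_{\max}\Big(\sum_l|l|^{-2}\Big)^{1/2}.
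\]
The nonlinearity conserves enstrophy, so $\lambda=\nu$ and $M=\|\omega(0)\|$ are admissible. Theorem \ref{thm:weak} applies if $\beta M(1-e^{-\nu T})/\nu<1$, and Theorem \ref{thm:strong} applies otherwise.

For $q=1/2$ and $\eta=10^{-6}$, the criterion selects $m=21$. A tensor embedding of this order holds 22 solution registers, whereas the stack holds 5. For $\eta=10^{-12}$, the counts are 42 and 6. Control qubits are additional in both cases.

\subsection{Example \#2: Reduced Magnetohydrodynamics}

Let $\phi$ be the streamfunction and $\mu$ the magnetic potential. The variables are chosen as $u=(|k|\phi_k,|k|\mu_k)_k$, so that $\|u\|^2$ is proportional to the total energy. The nonlinearity conserves this norm. Therefore $M=\|u_0\|$ is admissible, with $\lambda$ equal to the smaller of the viscosity and the resistivity.

The nonlinearity consists of three convolutions. Since $|l\times l'|=|l\times k|$ when $k=l+l'$, their coefficients in these variables are at most $k_{\max}$ in magnitude. The construction above, with projection onto a uniform vector, gives $\beta=O(k_{\max}^2)$. Theorem \ref{thm:weak} or Theorem \ref{thm:strong} then applies for every amplitude of the initial fields.

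\section{Discussions and Conclusions}\label{sec:conclusions}

In this paper, the memory needed to solve quadratic differential equations is determined in the query model. A stacked evaluation of the homotopy series reduces the number of solution registers from order $\log(1/\epsilon)$ to $\log\log(1/\epsilon)+O(1)$, with a logarithmic number of queries. Strong nonlinearity adds $\Theta(\Lambda)$ registers. The lower bound shows that the fixed Hilbert space dimension of VQHPM cannot be retained by a general solver with subpolynomially many queries, once classical storage is counted.

The results have several limitations. The circuits are intended for fault-tolerant computers, and the variational depth criterion of \cite{kim} is not addressed. The equations are unforced, and the oracles are treated as exact. For a general $L$, the oracle $U_E$ must be synthesized by a linear solver such as \cite{acl}, whose cost and error are not included above. In the examples, $\Lambda$ grows with the spatial cutoff, so no advantage for turbulent flow is claimed. The lower bound is a worst-case statement about complex quadratic systems. A particular equation with known coefficients may need less memory.

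Two questions remain open. The first is whether intermediate measurements can lower the leading constant, which lies between $1/8$ and $1$ for general solvers of the weak class. The second is how far the query count of Theorem \ref{thm:strong} can be reduced while the memory stays optimal.

\begin{thebibliography}{99}
\bibitem{kim} J. E. Kim, E. Choi, and Y. Wang. Variational quantum homotopy perturbation method to solve nonlinear partial differential equations. arXiv:2609.06357, 2026.
\bibitem{leyton} S. K. Leyton and T. J. Osborne. A quantum algorithm to solve nonlinear differential equations. arXiv:0812.4423, 2008.
\bibitem{lacatus} M. L\u{a}c\u{a}tu\c{s}, M. M\"oller, and S. Succi. Reduced basis algorithm for solving nonlinear differential equations on quantum computers. arXiv:2606.13457, 2026.
\bibitem{liu} J.-P. Liu et al. Efficient quantum algorithm for dissipative nonlinear differential equations. \emph{Proc. Natl. Acad. Sci.}, 118:e2026805118, 2021.
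\bibitem{krovi} H. Krovi. Improved quantum algorithms for linear and nonlinear differential equations. \emph{Quantum}, 7:913, 2023.
\bibitem{jennings} D. Jennings et al. Quantum algorithms for general nonlinear dynamics based on the Carleman embedding. arXiv:2509.07155, 2025.
\bibitem{lian} Y. Li and D. An. Fast-forwarding quantum algorithms for weakly nonlinear dissipative differential equations and beyond. arXiv:2608.25822, 2026.
\bibitem{pandita} M. Pandita, S. Das, F. Cadet, P. Rowshan Farzad, and J. B. Wang. Dyson Carleman quantum algorithm for nonlinear differential equations. arXiv:2612.02172, 2026.
\bibitem{ye} C.-C. Ye, T.-Y. Ma, M.-H. Dou, Z.-Y. Chen, and G.-P. Guo. Quantum query advantage for nonlinearly generated Navier--Stokes modes via dissipation-weighted Carleman linearization. arXiv:2612.34366, 2026.
\bibitem{xue} C. Xue, Y.-C. Wu, and G.-P. Guo. Quantum homotopy perturbation method for nonlinear dissipative ordinary differential equations. arXiv:2111.07486, 2021.
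\bibitem{choi} E. Choi, J. E. Kim, X. Lu, and Y. Wang. Lindbladian homotopy analysis method to solve nonlinear partial differential equations. arXiv:2604.18924, 2026.
\bibitem{yuan} J. Yuan, L. Chen, T. Liu, and K. Wang. Quantum frozen--Oseen homotopy analysis method with LCHS for solving nonlinear partial differential equations. arXiv:2609.39170, 2026.
\bibitem{sethi} A. P. Ershov. On programming of arithmetic operations. \emph{Commun. ACM}, 1(8), 1958. R. Sethi and J. D. Ullman. The generation of optimal code for arithmetic expressions. \emph{J. ACM}, 17(4), 1970.
\bibitem{esparza} J. Esparza, S. Kiefer, and M. Luttenberger. Newtonian program analysis. \emph{J. ACM}, 57(6), 2010.
\bibitem{lowwiebe} G. H. Low and N. Wiebe. Hamiltonian simulation in the interaction picture. arXiv:1805.00675, 2018.
\bibitem{rossi} Z. M. Rossi and R. Sarkar. Quantum element-wise transforms. arXiv:2606.06456, 2026.
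\bibitem{lewis} D. Lewis, S. Eidenbenz, B. Nadiga, and Y. Suba\c{s}{\i}. Limitations for quantum algorithms to solve turbulent and chaotic systems. arXiv:2307.09593, 2023.
\bibitem{brustle} N. Br\"ustle and N. Wiebe. Quantum and classical algorithms for nonlinear unitary dynamics. arXiv:2407.07685, 2024.
\bibitem{ameri} A. Ameri, J. Carolan, A. M. Childs, and H. Krovi. Quantum lower bounds for simulating fluid dynamics. arXiv:2603.12161, 2026.
\bibitem{zhandry} M. Zhandry. The space-time cost of purifying quantum computations. arXiv:2401.07974, 2024.
\bibitem{bobkov} S. G. Bobkov, F. G\"otze, and H. Sambale. Higher order concentration of measure. \emph{Commun. Contemp. Math.}, 21(3), 2019.
\bibitem{yoder} T. J. Yoder, G. H. Low, and I. L. Chuang. Fixed-point quantum search with an optimal number of queries. \emph{Phys. Rev. Lett.}, 113:210501, 2014.
\bibitem{forets} M. Forets and A. Pouly. Explicit error bounds for Carleman linearization. arXiv:1711.02552, 2017.
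\bibitem{lmt} K.-J. Lange, P. McKenzie, and A. Tapp. Reversible space equals deterministic space. \emph{J. Comput. Syst. Sci.}, 60(2), 2000.
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe. Quantum singular value transformation and beyond. arXiv:1806.01838, 2018.
\bibitem{acl} D. An, A. M. Childs, and L. Lin. Quantum algorithm for linear non-unitary dynamics with near-optimal dependence on all parameters. arXiv:2312.03916, 2023.
\end{thebibliography}

\end{document}
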